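\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title[Finite groups with free cohomology]{Steenrod's problem for finite groups and $p$--local finite groups at primes $p\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge 5$ be a prime. We determine which tensor products of a polynomial algebra and an exterior algebra occur as the mod $p$ cohomology of a finite group, and which occur for a $p$--local finite group. The two answers differ for every such $p$.
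\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and write $H^*(-)$ for cohomology with coefficients in $\F_p$. We call a graded algebra \emph{free} if it has the form
\begin{equation}\label{free}
\F_p[y_1,\dots,y_r]\otimes\Lambda(\xi_1,\dots,\xi_{r'}),\qquad |y_i|=2d_i>0,\quad |\xi_j|\text{ odd}.
\end{equation}
For a multiset $D=\{d_1,\dots,d_r\}$, let $\cA(D)$ be the free algebra with $r'=r$ and $|\xi_i|=2d_i-1$. Quillen \cite{Q1,Q3} showed that many finite groups of Lie type have cohomology $\cA(D)$, where $D$ consists of the degrees of a reflection group. Broto and M\o ller \cite{BM} extended this to $p$--local finite groups built from $p$--compact groups.

Steenrod's problem asks which polynomial algebras are cohomology rings of spaces. It was solved over $\F_p$ by Notbohm \cite{N}, and over more general rings by Andersen and Grodal \cite{AG}. Benson and Carlson \cite{BC} proved that a finite group can have nontrivial polynomial cohomology only at the prime $2$, with generators of degree one. So at an odd prime the problem for finite groups is to decide which free algebras occur. The $p$--groups with cohomology $\cA(\{1,\dots,1\})$ were characterized by Weigel \cite{We}; see also \cite{BP,MS}. As far as we know, the problem has remained open for generators of higher degree.

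We solve it here for $p\ge5$. A free algebra is the cohomology of a $p$--local finite group exactly when it is $\cA(D)$ with $D$ in Notbohm's list (Theorem \ref{main}). For finite groups one infinite family and two further cases must be removed (Theorem \ref{groups}). Thus for each $p\ge5$ there is a $p$--local finite group whose cohomology ring is not that of any finite group. We do not settle the case $p=3$.

In Section 2, we recall the list and the known examples. In Section 3, we show that freeness passes to centralizers and to the hyperfocal subsystem. Section 4 attaches a Weyl group to a fusion system with free cohomology. In Section 5, we use a nilpotent class of the extraspecial group $p_+^{1+2}$ to exclude transvections from this group, and in Section 6 we study the exterior generators. Section 7 treats $p$--local finite groups. Section 8 treats finite groups, using the classification of finite simple groups.

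\section{$p$--local finite groups with free cohomology}

A $p$--local finite group is determined by its saturated fusion system $\cF$ over a finite $p$--group $S$ \cite{Ch}. The cohomology of its classifying space $B\cF$ is the ring $H^*(\cF)\subset H^*(S)$ of stable elements. The $H^*(\cF)$--module $H^*(S)$ is finitely generated and has $H^*(\cF)$ as a direct summand \cite[Section 5]{BLO}. If $\cF$ comes from a finite group $G$, then $H^*(\cF)=H^*(G)$. All fusion systems below are saturated, and we use the terminology and basic facts of \cite[Part I]{AKO}. We call $\cF$ free if $H^*(\cF)$ is free.

A linear automorphism over $\F_p$ whose fixed space is a hyperplane is called a \emph{reflection} if its order is prime to $p$, and a \emph{transvection} otherwise. We write $\F_p[V]=\Sym(V^*)$, with linear forms in degree one. For $p\ge5$, consider the following reflection groups over $\F_p$ and their degrees. The notation is that of Shephard and Todd, and (3)--(5) are reductions mod $p$.
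\begin{enumerate}
\item Irreducible reflection groups of order prime to $p$, including the trivial group with degree $\{1\}$.
\item $S_n$ on the vectors of sum zero in $\F_p^n$, $n\ge p$, with degrees $\{2,3,\dots,n\}$.
\item $G(m,k,n)$ for $n\ge p$, $m\ge 2$ and $k\mid m\mid p-1$, with degrees
\[\{m,2m,\dots,(n-1)m,\ nm/k\}.\]
\item $W(E_6)$ for $p=5$, with degrees $\{2,5,6,8,9,12\}$;\\
$W(E_7)$ for $p=5,7$, with degrees $\{2,6,8,10,12,14,18\}$;\\
$W(E_8)$ for $p=7$, with degrees $\{2,8,12,14,18,20,24,30\}$;\\
$G_{31}$ for $p=5$, with degrees $\{8,12,20,24\}$.
\item $G_{29}$ for $p=5$, with degrees $\{4,8,12,20\}$;\\
$G_{34}$ for $p=7$, with degrees $\{6,12,18,24,30,42\}$.
\end{enumerate}
Each of these groups has polynomial invariants with the stated degrees, while the invariants of $W(E_8)$ over $\F_5$ are not polynomial \cite{KM,N}. We call the groups in (5), and those in (3) with $k\ge3$, \emph{exotic}. Unions of multisets are taken with multiplicities.

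\begin{thm}[Notbohm \cite{N}, Andersen--Grodal \cite{AG}]
Let $p\ge5$. A polynomial algebra on generators of degrees $2d_i$ is the cohomology of a space if and only if $\{d_i\}$ is a union of multisets from (1)--(5).
\end{thm}

\begin{thm}[Quillen \cite{Q1,Q3}, Broto--M\o ller \cite{BM}]\label{real}
If $D$ is a union of multisets from (1)--(5), then $\cA(D)$ is the cohomology of a fusion system. If no exotic group is used, it is the cohomology of a finite group.
\end{thm}

We recall the examples; unions are realized by products. In case (1) take $V\rtimes W$ and use Solomon's theorem \cite{So}. In cases (2)--(5) take the Chevalley $p$--local finite group $X(q)$ of the corresponding $p$--compact group $X$, with $q\equiv1\bmod p$. For $S_n$ and $W(E_n)$ this comes from $SL_n(q)$ and $E_n(q)$, and for $G_{31}$ one can use $E_8(2)$. If $q$ has order $m$ mod $p$, then $GL_{mn}(q)$ realizes $G(m,1,n)$, and $Spin^{\varepsilon}_{mn}(q)$ with $\varepsilon=(-1)^n$ realizes $G(m,2,n)$.

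\section{Centralizers and the hyperfocal subsystem}

In this section and the next, $p$ is any odd prime. The first lemma is close to results in \cite{We,BP,MS}.

\begin{lemma}\label{pgroup}
Let $\Gamma$ be a finite $p$--group, $U=H^1(\Gamma)$, and $Y$ a complement of $U\cdot U$ in $H^2(\Gamma)$. Suppose that $\Lambda(U)\otimes\Sym(Y)\to H^*(\Gamma)$ is injective. Then it is an isomorphism, and the $\Aut(\Gamma)$--modules $U$ and $H^2(\Gamma)/\Lambda^2U$ have the same composition factors.
\end{lemma}

\begin{proof}
Put $N_1=\Phi(\Gamma)$, $N_{i+1}=N_i^p[N_i,\Gamma]$ and $\Gamma_i=\Gamma/N_i$. We show by induction that $H^*(\Gamma_i)=\Lambda(U)\otimes\Sym(Y_i)$ with $Y_i$ in degree two, and that $H^2(\Gamma_i)/\Lambda^2U$ has the same composition factors as $U$. This is clear for $i=1$.

The transgression identifies $K=H^1(N_i/N_{i+1})$ with the kernel of $H^2(\Gamma_i)\to H^2(\Gamma)$. This kernel meets $\Lambda^2U$ trivially, so we may take $Y_i=K\oplus Y'$. Then $Y'$ injects into $H^2(\Gamma)/\Lambda^2U$. Hence
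\[B=H^*(\Gamma_i)/(K)\cong\Lambda(U)\otimes\Sym(Y')\]
injects into $H^*(\Gamma)$. The spectral sequence of the central extension $\Gamma_{i+1}\to\Gamma_i$ has $E_3=B\otimes\Sym(\beta K)$, where $\beta$ is the Bockstein. An element $d_3(\beta k)\in B$ maps to zero in $H^*(\Gamma)$, so it is zero. Thus $E_3=E_\infty$. Since this algebra is free, both assertions follow for $i+1$.
\end{proof}

Dwyer and Wilkerson \cite{DW} proved that Lannes' functor preserves polynomial algebras. We adapt their argument.

\begin{lemma}\label{cent}
If $\cF$ is free and $Z\le S$ is elementary abelian and fully centralized, then $C_\cF(Z)$ is free.
\end{lemma}

\begin{proof}
Let $K=H^*(\cF)$ and let $\bT$ be Lannes' functor for $Z$. It is exact and preserves tensor products \cite{La}. The ring $\bT K$ is a finite product of components, and the component belonging to the restriction $K\to H^*(Z)$ is $B=H^*(C_\cF(Z))$ \cite[Lemma 5.7]{BLO}. For an unstable $K$--module $M$ put $M'=B\otimes_{\bT K}\bT M$.

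We first show that $M'$ is a free $B$--module if $M$ is a free $K$--module. Apply $\bT$ to the bar complex computing $\Tor^K(M,H^*(Z))$, and pass to the component $H^*(Z)$ of $\bT H^*(Z)$ belonging to the identity of $Z$. We find that $\Tor_i^B(M',H^*(Z))=0$ for $i>0$, and that $M'\otimes_BH^*(Z)$ is the identity component of $\bT(M\otimes_KH^*(Z))$. Such a component is always free over $H^*(Z)$, since it has the form $H^*(Z)\otimes\mathrm{Fix}(-)$ \cite[Section 4]{La}. Hence $\Tor_1^B(M',\F_p)=0$, and $M'$ is free.

Let $I\subset K\otimes K$ and $J\subset B\otimes B$ be the kernels of multiplication. Since $K$ is a free algebra, $I/I^2$ is a free $K$--module and $\Sym^n_K(I/I^2)\cong I^n/I^{n+1}$, with symmetric powers taken in the graded sense. Ideal powers and symmetric powers are images and cokernels of maps between tensor powers, so they are preserved by $\bT$. Therefore $J/J^2=(I/I^2)'$ is free over $B$ and $\Sym^n_B(J/J^2)\cong J^n/J^{n+1}$. As all these modules are free, tensoring over the left factor $B$ with $\F_p$ gives
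\[\Sym^n(\mathfrak m/\mathfrak m^2)\cong\mathfrak m^n/\mathfrak m^{n+1}\]
for the augmentation ideal $\mathfrak m$ of $B$. So $B$ is a free algebra.
\end{proof}

Recall that $O^p(\cF)$ is a saturated subsystem over the hyperfocal subgroup $S_0$, that $\pi_1(B\cF)=S/S_0$, and that the universal cover of $B\cF$ is $BO^p(\cF)$ \cite{BCGLO}.

\begin{lemma}\label{hyper}
Let $\cF$ be free and $c=\dim H^1(\cF)$. Then $H^*(O^p(\cF))$ is the free algebra obtained from $H^*(\cF)$ by deleting $c$ generators of degree one and $c$ generators of degree two.
\end{lemma}

\begin{proof}
Put $\Gamma=S/S_0$. The map $H^*(\Gamma)\to H^*(\cF)$ is bijective in degree one and injective in degree two. So, in the notation of Lemma \ref{pgroup}, bases of $U$ and $Y$ map to part of a free generating set of $H^*(\cF)$. By that lemma $H^*(\Gamma)=\Lambda(U)\otimes\Sym(Y)$ with $\dim Y=c$. Thus $H^*(\cF)$ is a free $H^*(\Gamma)$--module. The Eilenberg--Moore spectral sequence of $BO^p(\cF)\to B\cF\to B\Gamma$ converges because $\Gamma$ is a $p$--group, and it gives $H^*(O^p(\cF))=H^*(\cF)\otimes_{H^*(\Gamma)}\F_p$.
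\end{proof}

\section{The Weyl group}

From now on $\cF$ is free, with cohomology \eqref{free}. The Krull dimension $r$ is the rank of $S$. Fix a fully normalized elementary abelian subgroup $V$ of rank $r$, and write
\[T=C_S(V),\qquad W=\Aut_\cF(V),\qquad U=H^1(T).\]
We call $W$ the Weyl group. Every element of order $p$ in $T$ lies in $V$.

\begin{lemma}\label{torus}
The system $C_\cF(V)$ is the fusion system of $T$, and $W$ acts on $H^*(T)$. If $I\subset H^*(T)$ is the ideal generated by $U$, there are $W$--isomorphisms
\[H^*(T)/I\cong\F_p[V],\qquad I/I^2\cong\F_p[V]\otimes U,\]
the first given by restriction modulo nilpotents. The $W$--modules $U$ and $V^*$ have the same composition factors.
\end{lemma}

\begin{proof}
For odd $p$, a saturated subsystem over the same $p$--group with the same morphisms between elementary abelian subgroups is the whole system \cite[Theorem B]{BGH}. This gives the first assertion. Hence each $w\in W$ extends to an $\cF$--automorphism of $T$, uniquely up to inner automorphisms.

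By Lemma \ref{cent} the algebra $H^*(T)$ is free, so Lemma \ref{pgroup} gives $H^*(T)=\Lambda(U)\otimes\Sym(Y)$. Here $\dim Y=r$, and $\F_p[V]$ is finite over $\Sym(Y)$. Therefore restriction identifies $Y$ with $V^*$, and the rest follows.
\end{proof}

Next we construct a transfer. For an $(S,S)$--biset $\Omega$ and a homomorphism $\varphi\colon P\to S$ with $P\le S$, put
\[\Omega^\varphi=\{\omega\mid g\omega=\omega\varphi(g)\text{ for all }g\in P\}.\]
There is a finite biset $\Omega$, free on both sides, with the following properties. The number $|\Omega|/|S|$ is prime to $p$. The set $\Omega^\varphi$ is empty unless $\varphi$ is in $\cF$, and then its size depends only on the $\cF$--conjugacy class of $P$. Indeed, one takes the product of the biset in \cite[Proposition 5.5]{BLO} with its opposite. For a finite group $G$ one may take $\Omega=G$.

For $Q\le S$, each $(Q,T)$--orbit of $\Omega$ is given by a subgroup $P\le Q$ and a morphism $\varphi\colon P\to T$ in $\cF$. Let $\tau_Q\colon H^*(T)\to H^*(Q)$ be the sum of the maps $\tr_P^Q\varphi^*$ over these orbits. Then $\tau=\tau_S$ takes values in $H^*(\cF)$, and $\tau(a)|_Q=\tau_Q(a)$.

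For $\varphi\in\Hom_\cF(V,S)$ write $|\Omega^\varphi|=\mu|T|$. The number $\mu$ is an integer, since $T$ acts freely on this set when $\varphi$ is the inclusion. The number of fixed points of $V$ on $\Omega/S$ is the sum of $\mu|T|/|C_S(\varphi V)|$ over the $S$--classes of such $\varphi$. It is prime to $p$, and each term is a multiple of $\mu$. So $p\nmid\mu$.

\begin{lemma}\label{transfer}
Let $a\in H^*(T)$.
\begin{enumerate}
\item We have $\tau(a)|_T=\mu\sum_{w\in W}w^*a$.
\item If $Q\le S$ has exponent $p$ and all its maximal elementary abelian subgroups have rank $r$, then
\[\tau(a)|_Q=\mu\sum_{(V',\varphi)}\tr_{V'}^Q\varphi^*(a|_V).\]
The sum runs over the $Q$--classes of $\cF$--isomorphisms $\varphi\colon V'\to V$ with $V'\le Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transfer from a proper direct factor of a $p$--group is zero, because restriction to it is onto.

(1) An orbit with $V\not\le P$ contributes zero, since $P$ is a proper direct factor of $PV$. If $V\le P$ and $\varphi|_V=w$, then $\varphi$ extends to $T$ by Lemma \ref{torus}, and the contribution is $|T:P|\,w^*a$. The orbits of this kind make up $\Omega^w$, and each has $|T|\,|T:P|$ points. So the indices $|T:P|$ add up to $\mu$.

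(2) Each $P$ has exponent $p$ and embeds in $T$, so it is elementary abelian and maps into $V$. It contributes zero unless it is maximal elementary abelian in $Q$. In that case $C_Q(P)=P$, so the orbit given by $(P,\varphi)$ contains exactly $|T|$ points of $\Omega^\varphi$. Orbits given by other classes contain none. Hence each class occurs $\mu$ times.
\end{proof}

\begin{thm}\label{weyl}
\begin{enumerate}
\item Restriction induces $H^*(\cF)/(\xi_1,\dots,\xi_{r'})\cong\F_p[V]^W$. In particular $|W|=\prod d_i$.
\item All elementary abelian subgroups of rank $r$ in $S$ are $\cF$--conjugate.
\item For $X\le V$, the pointwise stabilizer $W_X$ is generated by reflections and transvections.
\end{enumerate}
\end{thm}

\begin{proof}
For any elementary abelian $V'$ of rank $r$, the ring $\F_p[V']$ is finite over $H^*(\cF)$. So the kernel of $H^*(\cF)\to\F_p[V']$ is $(\xi_1,\dots,\xi_{r'})$. The image $R\subset\F_p[V]^W$ is thus a polynomial ring. By Lemma \ref{transfer}(1) it contains the image of the trace, which is a nonzero ideal of $\F_p[V]^W$. So the two rings have the same field of fractions. Since $R$ is integrally closed, (1) follows.

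If $V'$ is not conjugate to $V$, then $\tau(a)|_{V'}=0$ for all $a$ by Lemma \ref{transfer}(2). Then every $\tau(a)$ is nilpotent, which contradicts Lemma \ref{transfer}(1). This proves (2).

Choose $\varphi\colon C_S(X)\to S$ in $\cF$ with $\varphi X$ fully centralized. The free system $C_\cF(\varphi X)$ has $W_X$ as its Weyl group. Hence $\F_p[V]^{W_X}$ is polynomial, and (3) is Serre's theorem \cite[Theorem 7.2.1]{Be}.
\end{proof}

Let us call an elementary abelian subgroup $Z\le Z(S)$ \emph{fixed} if every morphism of $\cF$ fixes all elements of $Z$ in its domain. Such a subgroup lies in $V^W$.

\begin{lemma}\label{reduce}
Suppose $p$ divides $|W_X|$ for some $X\le V$ of codimension $c$. Then there is a free system $\cF'$ with $H^1(\cF')=0$, whose Weyl group has order divisible by $p$, and which has a fixed subgroup of codimension at most $c$ in an elementary abelian subgroup of maximal rank.
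\end{lemma}

\begin{proof}
With $\varphi$ as above, let $\cF'=O^p(C_\cF(\varphi X))$, a system over $S'$ say. Its Weyl group has order $|W_X|$ by Lemma \ref{hyper} and Theorem \ref{weyl}(1). The subgroup $Z=S'\cap\varphi X$ is fixed. If $V'\le S'$ is elementary abelian of maximal rank, then $V'\varphi(X)$ is elementary abelian of rank at most $r$. So $|V':Z|\le p^c$.
\end{proof}

\section{Transvections and the extraspecial group}

For the rest of the paper $p\ge5$. Let $E=p_+^{1+2}$ be the extraspecial group of order $p^3$ and exponent $p$, and let $z$ generate its center. We regard a linear form on an elementary abelian group as a class of degree two through the Bockstein.

\begin{lemma}[Lewis \cite{Lw}, Leary \cite{Le}]\label{bclass}
Let $B<E$ have order $p^2$, and let $u\in B^*$ satisfy $u(z)=1$. Then $b=\tr_B^E(u^2)\in H^4(E)$ is nonzero and does not depend on $(B,u)$.
\end{lemma}

\begin{proof}
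The class $b$ is the reduction of the integral class written $b_1$ in Yagita \cite[Section 11]{Y}. It is nonzero mod $p$ for $p\ge5$, and an automorphism $g$ of $E$ multiplies it by $\det(g)^2$. The automorphisms fixing $z$ have determinant one and permute the pairs $(B,u)$ transitively.
\end{proof}

We recall some facts on $p$--groups. A $p$--group of class less than $p$ is regular. In a regular $p$--group the elements of order at most $p$ form a subgroup whose index is the number of $p$th powers, and $[g^p,h]=1$ if and only if $[g,h^p]=1$ \cite[III.10]{H}.

Put $T_0=1$ and $T_{i+1}/T_i=\Omega_1(T/T_i)$, so that $T_1=V$. Since the elements of order $p$ in $T$ are central, each $T_{i+1}/T_i$ is central in $T/T_i$ (Buckley \cite{Bu}). Hence the $p$th power map gives injective homomorphisms
\begin{equation}\label{power}
T_{i+1}/T_i\longrightarrow T_i/T_{i-1}\qquad(i\ge1).
\end{equation}

In the next three lemmas we assume that $H^1(\cF)=0$, that $p$ divides $|W|$, and that $Z$ is a fixed subgroup of rank $r-1$. Then $W=A\rtimes C$, where $A\ne1$ is the abelian group consisting of the identity and the transvections in $W$. The group $C$ is cyclic of order $e\mid p-1$ and acts faithfully on $V/Z$. Put $N=N_S(V)$, so that $N/T=A$.

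If $x\in N\setminus V$ has order $p$, then $x\notin T$, and we put $Q_x=V\langle x\rangle$. For $\alpha\in V\setminus Z$, the group $\langle\alpha,x\rangle$ is a copy of $E$ with $z=[\alpha,x]\in Z$, and $Q_x=Z'\times E$ for a complement $Z'$ of $\langle z\rangle$ in $Z$. The $p+1$ maximal elementary abelian subgroups of $Q_x$ have rank $r$. They are conjugate to $V$ by isomorphisms which fix $Z$.

\begin{lemma}\label{eone}
We have $e>1$.
\end{lemma}

\begin{proof}
Suppose $W=A$. If there is no element $x$ as above, then $V=\Omega_1(N)$, and so $N=S$. Thus $V$ is abelian and strongly closed, hence normal in $\cF$ \cite[I.4.7]{AKO}. As $W$ is abelian, the homomorphism $S\to A$ is then stable, contrary to $H^1(\cF)=0$.

So some $x$ exists. A linear form on $V$ with kernel $Z$ is invariant, and by Theorem \ref{weyl} it comes from a class $y\in H^2(\cF)$. For $1\ne g\in E\le Q_x$, the restriction of $y$ to $\langle g\rangle$ vanishes exactly when $g\in\langle z\rangle$. The central extension of $E$ defined by $y$ has order $p^4$, so it is regular. Its elements of order at most $p$ form the preimage of $\langle z\rangle$, which has index $p^2$. But it has at most $p$ distinct $p$th powers, a contradiction.
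\end{proof}

A generator of $C$ normalizes $A=\Aut_S(V)$, so it extends to an $\cF$--automorphism of $N$. Taking a power, we get $\sigma\in\Aut_\cF(N)$ of order prime to $p$ which generates $C$ on $V$. The power $\sigma^e$ is trivial on $T$ by Lemma \ref{torus}, and on $N/T$, so $\sigma^e=1$. If $\sigma$ acts on $V/Z$ by $\lambda\in\F_p^\times$, then it acts on $A$ by $\lambda^{-1}$.

\begin{lemma}\label{Q}
There is a subgroup $Q\le N$ of exponent $p$ with $Q\cap T=V$ and $QT=N$, such that $Q/Z$ is abelian.
\end{lemma}

\begin{proof}
Take a minimal $\sigma$--invariant subgroup of $N$ mapping onto a given subgroup of order $p$ in $A$. Since $\sigma$ is diagonalizable on its Frattini quotient, it is cyclic, say $\langle x\rangle$. The action of $\sigma$ on $\Omega_1\langle x\rangle$ is by $\lambda^{-1}\ne1$. If $x^p\ne1$, then $\Omega_1\langle x\rangle$ lies in $V$ and commutes with $x$, so it lies in $Z$, where $\sigma$ is trivial. Hence $x^p=1$. Let $Q$ be generated by $V$ and all these elements $x$. It is $\sigma$--invariant, $QT=N$, and $Q\le V[N,\sigma]$.

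We claim that $\sigma$ is trivial on $T/V$. Otherwise it is nontrivial on $T_2/V$ by \eqref{power}, so there is $t\in T_2$ with $t^p\notin Z$. Let $T_2'$ consist of the elements of $T_2$ with $p$th power in $Z$. Then
\[1\le Z\le V\le T_2'\le T_2\langle x\rangle\]
is a central series, so $T_2\langle x\rangle$ has class at most $4$ and is regular. From $x^p=1$ we get $[t^p,x]=1$, contrary to $t^p\in V\setminus Z$.

By the claim $[N,\sigma]$ centralizes $T/V$. So $Q/V$ has class at most $2$, and $Q$ has class at most $4$. Being regular and generated by elements of order $p$, the group $Q$ has exponent $p$. Hence $Q\cap T=V$ and $Q/V\cong A$.

Suppose $Q/Z$ is not abelian. The commutator gives a nonzero equivariant map $\Lambda^2A\to V/Z$, so $\lambda^{-2}=\lambda$ and $e=3$. An element of $C_T(\sigma)$ normalizes $Q_x$ for each generator $x$ above, and it preserves the eigenspaces of $\sigma$ on $Q_x/Z$, whose eigenvalues $\lambda,\lambda^{-1}$ are distinct. So it normalizes $Z\langle x\rangle$ and the eigenspace $\langle x\rangle$ in it, and therefore centralizes $x$. Thus $N=QC_T(\sigma)$ with $[Q,C_T(\sigma)]=1$. It follows that $Q$ contains all elements of order $p$ in $N$.

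Choose a generator $x$ which is not central in $Q/Z$. Some element of $Q$ acts on $Q_x/Z$ as a transvection fixing the line $V/Z$. There is a morphism $\varphi\colon N_S(Z\langle x\rangle)\to N$ in $\cF$ taking $Z\langle x\rangle$ to $V$. The group $\varphi(Q_x)$ lies in $Q$, contains $V$ with index $p$, and has the same commutator subgroup as $Q_x$. This determines its image in $A$, so $\varphi(Q_x)=Q_x$. As $\varphi$ moves the line $V/Z$, the image of $\Aut_\cF(Q_x)$ in $GL(Q_x/Z)$ contains $SL_2(\F_p)$. Hence $W$ contains an element of order $p-1$ on $V/Z$. This gives $e=p-1\ne3$, a contradiction.
\end{proof}

\begin{lemma}\label{aone}
We have $|A|=p$.
\end{lemma}

\begin{proof}
Let $|A|=p^a$, and put $A_0=[V,Q]\le Z$, which also has order $p^a$. For $g\in Q\setminus Z$, the subgroup $Z\langle g\rangle$ has rank $r$. So it is normal and self-centralizing in $Q$, of index $p^a$. An $\cF$--isomorphism onto $V$ fixes $Z$ and carries $\Aut_Q(Z\langle g\rangle)$ onto $A$. Hence $[g,Q]=A_0$.

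We finish with the usual argument for semi-extraspecial groups. For every nonzero $f\in A_0^*$, the alternating form $f([\ ,\ ])$ on $Q/Z\cong\F_p^{a+1}$ is nondegenerate. So $a$ is odd, and the Pfaffian is a form of degree $(a+1)/2$ in $a$ variables without nontrivial zeros. Chevalley's theorem gives $a\le(a+1)/2$.
\end{proof}

\begin{thm}\label{notransv}
The Weyl group of a free fusion system contains no transvections.
\end{thm}

\begin{proof}
Otherwise, by Lemma \ref{reduce}, we may assume the hypotheses of the three lemmas above. Then $|W|=pe$ and $Q=Z'\times E$. Take $u\in V^*$ with $u(z)=1$.

There is a class $\tilde u\in H^2(T)$ which restricts exactly to $u$. Indeed, by Lemma \ref{torus} some class $y$ restricts to $u+\eta$ with $\eta\in\Lambda^2H^1(V)$. Pull $y$ back along the multiplication $V\times T\to T$ and restrict to $V\times V$. This shows that the polarization of $\eta$ lies in $H^1(V)\otimes U|_V$. So $\eta\in\Lambda^2(U|_V)$, and we can correct $y$ by an element of $\Lambda^2U$.

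Put $h=\tau(\tilde u^2)\in H^4(\cF)$. Since $p\ge5$, we have $\sum_{j\in\F_p}(u+j\ell)^2=0$ for any linear form $\ell$. So $h$ maps to zero in $\F_p[V]$ by Lemma \ref{transfer}(1), and $h\in(\xi_1,\dots,\xi_{r'})$. All $\xi_j$ have degree at least $3$, so this ideal is zero in degree $4$. Hence $h=0$.

On the other hand, apply Lemma \ref{transfer}(2) to $Q$. There are $p+1$ subgroups $V'$. Each has $e$ classes of isomorphisms onto $V$, and all of these fix $z$. By Lemma \ref{bclass} each term restricts to $b$ on $E$. Therefore
\[h|_E=\mu e(p+1)\,b\ne0,\]
a contradiction.
\end{proof}

\begin{rem}
The theorem is false for $p=3$. For $q\equiv1\bmod3$ the group $SL_3(q)$ has cohomology $\cA(\{2,3\})$, and its Weyl group $S_3$ contains transvections.
\end{rem}

\section{The exterior generators}

By Lemma \ref{torus}, the generator $\xi_j$ restricts to an element $\omega_j\in(\F_p[V]\otimes U)^W$ modulo $I^2$. If $\omega_j$ has polynomial degree $m_j$, then $|\xi_j|=2m_j+1$.

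For a reflecting hyperplane, let $\ell$ be its equation and $e_\ell$ the order of its pointwise stabilizer. This order is prime to $p$ by Theorem \ref{notransv}. So $\F_p[V]$ is tamely ramified over $\F_p[V]^W$ in codimension one, and the Jacobian of the basic invariants generates the different $(J)$, where
\[J=\prod_\ell\ell^{\,e_\ell-1},\qquad \deg J=\sum_i(d_i-1)\]
(see \cite[Chapters 3 and 7]{Be}). The following proof combines the determinant argument of Solomon \cite{So} with Symonds' regularity theorem.

\begin{lemma}\label{basis}
We have $r'=r$. The elements $\omega_1,\dots,\omega_r$ form a basis of $(\F_p[V]\otimes U)^W$ over $\F_p[V]^W$, as do any $r$ homogeneous invariants whose determinant is a nonzero scalar multiple of $J$. In particular $\dim U^W=\dim H^1(\cF)$.
\end{lemma}

\begin{proof}
A reflection has the same eigenvalues on $U$ as on $V^*$. So in an invariant element of $\F_p[V]\otimes U$, the coefficient of its nontrivial eigenvector is divisible by $\ell^{\,e_\ell-1}$. Hence $J$ divides the determinant of any $r$ invariants. By Cramer's rule, $r$ invariants with determinant a nonzero scalar multiple of $J$ form a basis.

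The image of $H^{\mathrm{odd}}(\cF)$ in $I/I^2$ is the $\F_p[V]^W$--span of the $\omega_j$. It contains all traces by Lemma \ref{transfer}(1), and by Galois descent these span a module of rank $r$. So we may assume that $\omega_1,\dots,\omega_r$ have nonzero determinant. Then
\[\sum_{j\le r}|\xi_j|\ \ge\ 2\deg J+r=\sum_i(2d_i-1).\]
By Symonds \cite{Sy}, the $r$th local cohomology of $H^*(S)$ vanishes in degrees above $-r$. The same holds for the direct summand $H^*(\cF)$, whose $r$th local cohomology has top degree $\sum|\xi_j|-\sum|y_i|$. Thus
\[\sum_{j\le r'}|\xi_j|\ \le\ \sum_i(2d_i-1).\]
So $r'=r$, and the determinant has degree $\deg J$. The last assertion is the part of polynomial degree zero.
\end{proof}

\begin{lemma}\label{codim}
A subgroup of $W$ which fixes a subspace of codimension at most two pointwise has order prime to $p$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{reduce} and Theorem \ref{notransv}, we may assume that $H^1(\cF)=0$, that $p$ divides $|W|$, and that $W$ fixes a subspace $Z$ of codimension two pointwise.

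Let $k=1+n\in W$ be trivial on $V/Z$, and let $s$ be a reflection with root $\alpha$, so that $\alpha\notin Z$. The unipotent element $sks^{-1}k^{-1}=1+n(s^{-1}-1)$ is not a transvection, so $n\alpha=0$. Then $n$ has rank at most one, and $k=1$. Thus $W$ embeds in $GL(V/Z)$. If it contains $SL_2(\F_p)$, its central involution splits off $Z$, and $W$ contains transvections. So $W$ has a normal Sylow subgroup $\langle u\rangle$ of order $p$.

Now put $n=u-1$. Its kernel is $Z$ and $nV\not\subset Z$. Hence $0\ne n^2V\subset Z$, and $r\ge3$. Let $wuw^{-1}=u^c$. If $w$ acts by $\theta$ on $V/(Z+nV)$, then it acts by $c\theta$ on $(Z+nV)/Z$ and by $c^2\theta=1$ on $n^2V$. So its eigenvalues on $V/Z$ are $c^{-2}$ and $c^{-1}$. For a reflection this forces $c=-1$. Therefore $W$ is dihedral of order $2p$, and is generated by two reflections. These act as reflections on $U$, so $\dim U^W\ge r-2>0$. This contradicts Lemma \ref{basis}.
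\end{proof}

\section{Classification for $p$--local finite groups}

We use the classification of irreducible reflection groups in positive characteristic, which is summarized in \cite[Section 1]{KM}. Over the prime field it reads as follows.

\begin{thm}[Wagner \cite{Wa}, Zalesski\u\i--Sere\v zkin \cite{ZS}]\label{refl}
Let $p\ge5$, and let $G\le GL_n(\F_p)$ be absolutely irreducible, generated by reflections, and of order divisible by $p$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ contains $SL_n(\F_p)$ and $n\ge2$.
\item[(b)] $\Omega_n(p)\le G\le O_n(p)$ for a nondegenerate quadratic form, and $n\ge3$.
\item[(c)] $G$ is $S_{n+1}$ with $p\nmid n+1$, or $S_{n+2}$ with $p\mid n+2$, acting on the nontrivial composition factor of its permutation module.
\item[(d)] $G$ is a group from (3)--(5) of Section 2, or $G=W(E_8)$ and $p=5$.
\end{enumerate}
\end{thm}

Here $W(H_3)$ and $W(H_4)$ mod $5$, and $G_{24}$ mod $7$, fall under (b). The unitary groups, and the groups $2\times3.A_7$, $G_{27}$, $G_{32}$, $G_{33}$, $G_{34}$ in characteristic $5$, are not defined over the prime field.

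By Lemma \ref{codim}, any two reflections of $W$ generate a group of order prime to $p$. Write reflections as $s(v)=v+\alpha^\vee(v)\alpha$. Maschke's theorem, applied to the span of two roots, shows that $\alpha^\vee(\alpha')=0$ if and only if $\alpha'^\vee(\alpha)=0$. Join $s$ and $s'$ when these numbers are nonzero, and let $W_1,\dots,W_t$ be the groups generated by the connected components. They commute, and $W_j$ fixes $V_i=[V,W_i]$ pointwise for $j\ne i$.

A submodule of $V_i$ on which $W_i$ is nontrivial contains one root, and hence all roots of $W_i$. This remains true over $\overline\F_p$. So $\bar V_i=V_i/V_i^{W_i}$ is absolutely irreducible, and it is the only nontrivial composition factor of $V$ for $W_i$.

\begin{lemma}\label{factor}
The group $W_i$ acts faithfully on $\bar V_i$. It has a module $L_i$ such that $(W_i,L_i)$ is one of (1)--(5) or $W(E_8)$ over $\F_5$, and $[M,W_i]$ is a quotient of $L_i$ for both $M=V$ and $M=U^*$. The module $L_i$ is $\bar V_i$, except in case (2) with $p\mid n$.
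\end{lemma}

\begin{proof}
The two modules $M$ have the same composition factors, so reflections of $W$ act as reflections on both. Let $G=W_i/O$ be the image of $W_i$ in $GL(\bar V_i)$, where $O$ is a $p$--group. For a reflection $s\in W_i$ and $o\in O$, the commutator $[s,o]$ lies in $O$ and in a group generated by two reflections, so it is trivial. Thus $O$ is central.

Since $W_i$ is generated by $p'$--elements, any subgroup mapping onto $G$ is all of $W_i$. A reflection of $G$ lifts to a $p'$--element of $W_i$, which is again a reflection. So any two reflections of $G$ generate a $p'$--group.

This excludes (a) of Theorem \ref{refl}, since we can conjugate a reflection by a transvection with the same hyperplane. In case (b), suppose a root $\alpha$ is orthogonal to an isotropic vector $v\ne0$. The reflections in $\alpha$ and $\alpha+v$ are conjugate by a unipotent isometry, and their product has order $p$, a contradiction. Such a vector exists when $n\ge4$, so $n=3$. If $p=5$, only ten reflections remain. They generate $S_5$, and we are in case (c).

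If $n=3$ and $p\ge7$, then $H^1(\Omega_3(p);\bar V_i)=0$, because the normalizer of a Sylow $p$--subgroup has no invariants on its first cohomology. Hence $H^1(W_i;\bar V_i)=0$. As $\bar V_i$ is self-dual, $V=\bar V_i\oplus V^{W_i}$. An element of order $p$ then contradicts Lemma \ref{codim}.

Suppose that $G$ has a nontrivial normal $p'$--subgroup. This covers the groups of order prime to $p$ and all of (d) except $W(E_6)$. The subgroup lifts to a normal $p'$--subgroup $D$ of $W_i$, and $M=[M,D]\oplus M^D=\bar V_i\oplus M^{W_i}$.

Suppose next that $G$ is $W(E_6)$ or $S_{n+1}$ with $p\nmid n+1$. Then $W_i$ is generated by $\dim\bar V_i$ reflections. Counting dimensions gives $M=\bar V_i\oplus M^{W_i}$ again. In both situations $O=1$, and we take $L_i=\bar V_i$.

Finally let $G=S_n$ with $p\mid n$. Lift the adjacent transpositions to reflections $s_1,\dots,s_{n-1}$. Each pair generates a $p'$--group, which embeds in $G$. So the Coxeter relations hold and $W_i\cong S_n$. Each pair acts semisimply on $M$, with the character determined by $\bar V_i$. Hence the roots $\alpha_j\in M$ can be scaled so that $s_k\alpha_j=\alpha_j+\alpha_k$ for $|j-k|=1$, while $s_k\alpha_j=\alpha_j$ for $|j-k|>1$. This exhibits $[M,W_i]$ as a quotient of the module $L_i$ in (2).
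\end{proof}

\begin{thm}\label{structure}
Let $\cF$ be free with $H^1(\cF)=0$. Then $W=\prod W_i$ and $V\cong U^*\cong\bigoplus L_i$, where each $(W_i,L_i)$ is a nontrivial group from (1)--(5). Moreover $H^*(\cF)\cong\cA(D)$, where $D$ is the union of their degrees.
\end{thm}

\begin{proof}
The product is direct because $W_i$ is faithful on $\bar V_i$ and the other factors are trivial on it. For $j\ne i$ the group $W_j$ is trivial on $[U^*,W_i]$, as one sees from the character of a pair of commuting reflections. Put $L=\bigoplus L_i$. Lemma \ref{factor} gives $W$--maps $L\to V$ and $L\to U^*$ with images $[V,W]$ and $[U^*,W]$. The second map is onto, since $U^W=0$ by Lemma \ref{basis}.

We show that the first is injective. Its kernel has only trivial composition factors, so it lies in $L^W$. This space is spanned by the vectors $c_i=(1,\dots,1)\in L_i$, for the factors $S_{n_i}$ with $p\mid n_i$. Suppose $c=\sum\varepsilon_ic_i\ne0$ is in the kernel. For these factors put
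\[v_i=(0,1,\dots,p-1,\ 0,1,\dots,p-1,\ \dots)\in L_i,\]
and choose a permutation $w_i$ with $w_iv_i=v_i+\varepsilon_ic_i$. Let $v\in V$ be the image of $\tilde v=\sum v_i$. Then $w=\prod w_i$ fixes $v$ but not $\tilde v$. If a reflection $s$ fixes $v$, then $s\tilde v-\tilde v\in L^W\cap[L,s]=0$. So the stabilizer of $v$ is not generated by reflections, contrary to Theorems \ref{weyl}(3) and \ref{notransv}.

Now $\dim L\le\dim V=\dim U^*\le\dim L$, so both maps are isomorphisms. The ring $\F_p[V]^W=\bigotimes\F_p[L_i]^{W_i}$ is polynomial, hence so is each factor. This excludes $W(E_8)$ for $p=5$ and identifies the $d_i$. Since $U\cong V^*$, the differentials of the basic invariants lie in $(\F_p[V]\otimes U)^W$, and their determinant is the Jacobian. By Lemma \ref{basis} they form a basis. So $m_i=d_i-1$ after reordering.
\end{proof}

Combining this with Lemma \ref{hyper} and Theorem \ref{real}, we obtain the classification.

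\begin{thm}\label{main}
Let $p\ge5$. A free algebra is the cohomology of a $p$--local finite group if and only if it is isomorphic to $\cA(D)$, where $D$ is a union of multisets from (1)--(5).
\end{thm}

\section{Classification for finite groups}

For a finite group $G$, the systems in Lemmas \ref{cent} and \ref{hyper} are those of $C_G(Z)$ and $O^p(G)$.

\begin{lemma}\label{noexotic}
Let $G=O^p(G)$ be a finite group with free cohomology. Then no factor $W_i$ in Theorem \ref{structure} is exotic.
\end{lemma}

\begin{proof}
Suppose $W_1$ is exotic. The centralizer of $\bigoplus_{i>1}L_i$ has Weyl group $W_1$. Its subgroup $O^p$ contains $L_1=[V,W_1]$ and induces $W_1$ on it, since $W_1$ is generated by $p'$--elements. By Lemma \ref{hyper} and Theorem \ref{structure}, this subgroup has rank $\dim L_1$ and Weyl group of order $|W_1|$. We pass to it and factor out $O_{p'}$. So we may assume that $O_{p'}(G)=1$ and that $W$ is exotic and irreducible on $V$. In particular $r\ge4$. By Quillen's theorem \cite{Q2}, every elementary abelian $p$--subgroup is conjugate into $V$.

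Let $W'\le W$ be generated by the elements of order $p$. We use the following standard descriptions.
\begin{itemize}
\item For $G(m,k,n)$, the group $W'$ is the extension of the diagonal matrices of determinant one by $A_n$. It is irreducible.
\item For $G_{29}\cong(4\circ2^{1+4}).S_5$, the group $W'$ has a noncentral normal $2$--subgroup and the composition factor $A_5$.
\item For $G_{34}$, the nonabelian composition factor is $PSU_4(3)$.
\end{itemize}
In the last two cases an element of order $p$ acts on $V$ with a single Jordan block. So in every case $V$ is indecomposable under $W'$.

By Lemma \ref{torus} and Frobenius' theorem, $C_G(V)$ has a normal $p$--complement. The quotient of $N_G(V)$ by it is an extension of $T$ by $W$. The group $W$ has a normal $p'$--subgroup without fixed vectors on $V$. A lift of this subgroup has trivial centralizer in $T$, so the extension splits by the Frattini argument. Hence $W'$ is generated by automorphisms induced by elements of order $p$ in $G$.

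A minimal normal subgroup $L$ of $G$ meets $V$, so it contains $V$ and therefore all elements of order $p$. Thus $W_L=\Aut_L(V)$ is normal in $W$ and contains $W'$. In particular $L$ has nonabelian Sylow $p$--subgroups. The group $V$ is the product of its intersections with the simple factors of $L$, so $L$ is simple by indecomposability. All maximal elementary abelian $p$--subgroups of $L$ have rank $r$ and automizer isomorphic to $W_L$. We now go through the simple groups.

An alternating group with nonabelian Sylow $p$--subgroups has degree at least $p^2$, and it has maximal elementary abelian $p$--subgroups of different ranks.

The only sporadic group of $p$--rank at least $4$ with $p\ge5$ is the Monster, of rank $4$ for $p=5$ \cite[Table 5.6.1]{GLS}. This would force $W=G_{29}$, whose order is not divisible by $25$. But the subgroup $5_+^{1+6}$ induces a group of order $5^3$ on an elementary abelian subgroup of rank $4$.

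Suppose $L$ is of Lie type in characteristic $p$. We use the Borel--Tits theorem \cite[Section 3.1]{GLS}. It gives $O_{p'}(N_L(V))=1$, so $P=C_L(V)$ is a $p$--group. Since $V=\Omega_1(P)$ and $O_p(W_L)=1$, we have $P=O_p(N_L(P))$. So $N_L(V)$ is parabolic with Levi factor $W_L$. Then $W'$ is a central product of quasisimple groups of Lie type in characteristic $p$, contrary to the descriptions above.

Suppose $L$ is of Lie type over $\F_q$ with $p\nmid q$, and let $d$ be the order of $q$ mod $p$. As $p\ge5$, the automizer of an elementary abelian subgroup of maximal rank is the relative Weyl group of a Sylow $d$--torus (see \cite[Section 4.10]{GLS} and \cite{BMM,BMO}). Its order is divisible by $p$, so $W_L$ is one of
\[S_N,\qquad G(m',k',r)\ (k'\le2),\qquad W(E_6),\ W(E_7),\ W(E_8),\qquad G_{31}\ (r=4).\]
Compare the nonabelian composition factors, the ranks, and the solvable normal subgroups with those of $W'$. The only possibility is $W=G(m,k,n)$ and $W_L\cong G(m',k',n)$. The solvable radical of $W_L$ is its diagonal subgroup, which has exponent $m$ and order at most $m^n/k$. That of $G(m',k',n)$ has exponent $m'$ and order $m'^{\,n}/k'$. So $m'=m$ and $k'\ge k\ge3$, a contradiction.
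\end{proof}

Together with Lemma \ref{hyper} and Theorems \ref{structure} and \ref{real}, this gives the answer for groups.

\begin{thm}\label{groups}
Let $p\ge5$. A free algebra is the cohomology of a finite group if and only if it is isomorphic to $\cA(D)$, where $D$ is a union of multisets from (1), (2), (4), and (3) with $k\le2$.
\end{thm}

\begin{cor}
For every prime $p\ge5$ there is a $p$--local finite group whose mod $p$ cohomology is not isomorphic, as a graded ring, to that of any finite group.
\end{cor}

\begin{proof}
By Theorem \ref{real} there is one with cohomology $\cA(D)$, where
\[D=\{p-1,\ 2(p-1),\ \dots,\ (p-1)^2,\ p\}\]
consists of the degrees of $G(p-1,p-1,p)$. Among the multisets allowed in Theorem \ref{groups}, each one that contains $p$ also contains $2$. But $2\notin D$.
\end{proof}

\end{document}
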